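\documentclass{amsart}
\usepackage{amssymb,latexsym,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RC}{\mathcal{RC}}

\begin{document}

\title[Kogan's insertion theorem]{A short proof of Kogan's insertion theorem for hooks and semi-shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kogan defined an algorithm which inserts an rc-graph of a shuffle $v$ with descent at $r$ into an rc-graph of a permutation $w$, provided that $w$ has no descents greater than $r$ or that the shape of $v$ is a hook. We give a short proof that the algorithm is correct and bijective, and hence of the resulting rule for the generalized Littlewood--Richardson coefficients $c^u_{wv}$. The proof looks at one row at a time, where each step of the algorithm factors as a simple bijection followed by an involution.
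\end{abstract}

\maketitle

\section{Introduction}

Rc-graphs \cite{FK,BB} index the monomials of the Schubert polynomial $\mathfrak S_w$. They can therefore be used to study the generalized Littlewood--Richardson (LR) coefficients, defined by
$$
\mathfrak S_w\,\mathfrak S_v=\sum_u c^u_{wv}\,\mathfrak S_u .
$$
To obtain a positive rule, one inserts an rc-graph of $v$ into an rc-graph of $w$ and records a chain in the Bruhat order.

Bergeron and Billey \cite{BB} did this when $v$ is a simple transposition. Kogan \cite{K1} iterated their insertion when $v$ is an $r$-shuffle and $w$ is an $r$-semi-shuffle. Kogan and Kumar \cite{KK} added two exceptional rules to handle arbitrary $w$ when the shape of $v$ is a row. Finally, Kogan \cite{K2} gave one algorithm which covers semi-shuffles and all hook shapes. For hooks it recovers a formula of Sottile \cite{S}. For semi-shuffles, the rule was later extended by Beligan \cite{Be} and Lenart \cite{L}, whose arguments rest on the Pieri formula and on a plactic theory of chains. Rules for separated descents were obtained with bumpless pipe dreams in \cite{H,HP}. See \cite{Y} for a recent rule for two-row shapes.

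The proof in \cite{K2} follows the whole rc-graph through each kind of step, with separate case analyses for hooks and for semi-shuffles. The invertibility of the algorithm, on which the rule depends, is stated there without proof. This paper proves both correctness and invertibility by a shorter route.

Within one row, we write each step as a \emph{lift} followed by a \emph{switch}. The lift is a bijection by a count of inversions. The two exceptional rules turn out to be the two directions of a single involution, the switch. Together they preserve descents, for every $w$, and this is all that hooks require. For semi-shuffles the switch never acts, and one interlacing inequality takes care of the columns. Every step is a bijection and every condition is preserved in both directions, so the inverse needs no separate argument. We do not use the formulas of Monk and Pieri, the Knuth relations, or any lemma of \cite{K2}.

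The algorithm and the theorems are Kogan's, and the lift is the one-row form of the insertion of \cite{BB}. Treating insertion as a local rule follows the growth diagrams of Fomin, used in this setting in \cite{L,HP}. The comparison of labels with large letters in Section~\ref{sec:columns} reproves \cite[Lemma 4.2]{K2}. Our contribution is the factorization of a step and the proof built on it.

Section~\ref{sec:def} fixes notation and states the results. Section~\ref{sec:alg} defines the algorithm. Section~\ref{sec:proof} contains the proofs and checks that the algorithm is the one in \cite{K2}. Section~\ref{sec:inv} spells out the inverse, and Section~\ref{sec:ex} gives examples.

\section{Notation, Definitions and Main Results}\label{sec:def}

\subsection{Permutations}
Fix $r\ge1$. A positive integer is \emph{small} if it is at most $r$, and \emph{large} otherwise. An \emph{$\ell$-word} is an arrangement $\sigma=\sigma_1\sigma_2\dots$ of $\ell,\ell+1,\dots$ with finitely many inversions, and $l(\sigma)$ is their number. We identify $w\in S_\infty$ with the $1$-word in which the letter $a$ has position $w(a)$. Then $wt_{ab}$ is obtained by exchanging the letters $a$ and $b$, and we use this notation for all words. If $a<b$ and $a$ is to the left of $b$ in $\sigma$, then
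\begin{equation}\label{length}
l(\sigma t_{ab})=l(\sigma)+1+2\,\#\{c:\ a<c<b,\ c\text{ stands between $a$ and $b$ in }\sigma\}.
\end{equation}

A \emph{cover} $(ab)$ is a passage $\sigma\to\sigma t_{ab}$ with $a$ small, $b$ large and $l(\sigma t_{ab})=l(\sigma)+1$. Its \emph{label} is the position of $a$ in $\sigma$, which is also the position of $b$ in $\sigma t_{ab}$. A \emph{chain} is a sequence of successive covers. Two successive labels of a chain are never equal.

A word is \emph{sorted} if its large letters appear in increasing order. The sorted $1$-words are the \emph{$r$-semi-shuffles}, that is, the permutations with no descents greater than $r$. For a partition $\lambda$ with at most $r$ parts, the \emph{shuffle} $v(\lambda,r)$ is the $r$-semi-shuffle which sends $s$ to $s+\lambda_{r+1-s}$ for $s\le r$. A \emph{hook} is a partition with $\lambda_2\le1$.

\subsection{Rc-graphs}
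Let $R$ be a finite set of places (row, column) in $\mathbb N\times\mathbb N$, in matrix coordinates. Draw a crossing at each place of $R$. At every other place draw an \emph{elbow}, which joins left to top and bottom to right. Strand $a$ enters row $a$ from the left and ends at the top of column $w(R)(a)$. We call $R$ an \emph{rc-graph} if $|R|=l(w(R))$.

We study one row at a time. A \emph{layer} in row $\ell$ is a pair $(\sigma,D)$, where $\sigma$ is an $(\ell+1)$-word, called the \emph{bottom}, and $D$ is the finite set of columns with crossings. Strand $\ell$ enters from the left, and strand $\sigma_j$ enters column $j$ from below. The strands leave the row in the order of an $\ell$-word $\tau$, called the \emph{top}. The strand that enters a column from the left is the \emph{carrier} of that column. We write $a\boxplus b$ if some crossing has carrier $a$ and bottom letter $b$.

The following facts are immediate from the picture. Two strands cross at most once in a layer, and they cross exactly when their orders at the top and at the bottom differ (at the bottom, $\ell$ counts as leftmost). The vertical strand of a crossing is never a carrier. If we exchange two letters at the bottom, or add or remove a crossing where these two strands meet, then the same two letters are exchanged at the top.

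Since $\tau$ is obtained from $\ell\sigma_1\sigma_2\dots$ by $|D|$ exchanges of adjacent letters,
\begin{equation}\label{ineq}
l(\tau)\le l(\sigma)+|D|,\quad\text{with equality if and only if $a<b$ whenever $a\boxplus b$.}
\end{equation}
In case of equality the layer is \emph{reduced}. For an $\ell$-word $\tau$, let $\RC(\tau)$ be the set of rc-graphs with no crossings above row $\ell$ whose strands leave row $\ell$ in the order $\tau$. By \eqref{ineq}, an element of $\RC(\tau)$ is the same as a reduced layer $(\sigma,D)$ with top $\tau$ together with an element of $\RC(\sigma)$.

\subsection{Schubert polynomials}
Let $x^R=\prod_{(i,j)\in R}x_i$. We use three standard facts. First, $\mathfrak S_w=\sum_{R\in\RC(w)}x^R$ \cite{BJS,FS,BB}. Second, the $\mathfrak S_w$ are linearly independent. Third, $\mathfrak S_{v(\lambda,r)}$ is the Schur polynomial $s_\lambda(x_1,\dots,x_r)$. For the last two see \cite{M}.

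\subsection{Tableaux}
We read the Young diagram of $\lambda$ row by row from the bottom up, each row from left to right. This identifies sequences of length $|\lambda|$ with fillings of $\lambda$. A filling by elements of $\mathbb N\cup\{\infty\}$ is \emph{semistandard} if its rows weakly increase and its columns strictly increase downwards. A \emph{reverse tableau} has weakly decreasing rows and strictly decreasing columns.

A chain is a \emph{strict chain of shape $\lambda$} if its labels form a semistandard filling of $\lambda$. The rows then increase strictly as well. In the language of \cite{K2}, the covers of a chain from $w$ form a tableau of transpositions $T$ which is an $r$-Bruhat chain of $w$, the labels form $E(w,T)$, and strictness says that $E(w,T)$ is row and column strict.

We recall how $Y\in\RC(v(\lambda,r))$ is viewed as a tableau. A small strand $s$ crosses $r+1,\dots,r+\lambda_{r+1-s}$ horizontally, in this order, and there are no other crossings. Enter in box $(r+1-s,j)$ the row in which $s$ crosses $r+j$. The strand $r+j$ crosses $r,r-1,\dots$ vertically, in this order, so we get a reverse tableau with entries at most $r$. It determines the paths of the large strands, and hence $Y$. Since $\mathfrak S_{v(\lambda,r)}=s_\lambda(x_1,\dots,x_r)$, every such reverse tableau arises. We identify $Y$ with this tableau and write $word(Y)$ for its reading word, as in \cite{K2}.

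\subsection{Main Results}
In the three theorems below, $w\in S_\infty$, the partition $\lambda$ has at most $r$ parts, $v=v(\lambda,r)$, and
\begin{equation}\label{hyp}
\text{$w$ is an $r$-semi-shuffle, or $\lambda$ is a hook.}
\end{equation}
Section~\ref{sec:alg} defines a graph $R\leftarrow Y$ and a sequence of transpositions $T(R,Y)$.

\begin{theorem}\label{main}
Let $R\in\RC(w)$ and $Y\in\RC(v)$. Then $U=R\leftarrow Y$ is an rc-graph, $T(R,Y)$ is a strict chain of shape $\lambda$ from $w$ to $w(U)$, and $x^U=x^Rx^Y$.
\end{theorem}

\begin{theorem}\label{bij}
The map $(R,Y)\mapsto(R\leftarrow Y,\,T(R,Y))$ is a bijection from $\RC(w)\times\RC(v)$ onto the set of pairs $(U,T)$, where $U$ is an rc-graph and $T$ is a strict chain of shape $\lambda$ from $w$ to $w(U)$.
\end{theorem}

Summing $x^U$ over these pairs gives the rule.

\begin{theorem}\label{rule}
The coefficient $c^u_{wv}$ is the number of strict chains of shape $\lambda$ from $w$ to $u$.
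\end{theorem}

Theorems~\ref{main} and~\ref{rule} are Theorems 2.2 and 2.4 of \cite{K2}. Theorem~\ref{bij} is the invertibility asserted in Theorem 2.3 there. We give our own description of the inverse in Section~\ref{sec:inv}.

\section{Insertion Algorithm}\label{sec:alg}

\subsection{Outline}
A \emph{move} $\sigma\to\sigma'$ is either a cover or a \emph{pause}. A pause has $\sigma'=\sigma$ and label $\infty$. The algorithm treats the rows $\ell=r,r-1,\dots,1$ in turn. In each row it converts a sequence of moves at the bottom of a reduced layer into a chain at its top, and each pause creates one new crossing. From now on all layers lie in a row $\ell\le r$. The two lemmas of this section are proved in Section~\ref{sec:proof}.

\subsection{Arcs}
Let $(\sigma,D)$ be a reduced layer with top $\tau$. An elbow is \emph{opening} if its carrier is small and its bottom letter is large. It is \emph{closing} if its carrier is large and its bottom letter is small. The carrier is small in column $1$, is large far to the right, and changes only at elbows. So opening and closing elbows alternate, and the first and the last are opening.

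We count $\infty$ as one more closing elbow. An \emph{arc} $[j,q]$ consists of an opening elbow $j$ and the next closing elbow $q$. The carriers of columns $j+1,\dots,q$ are large, and so are the strands they cross. Hence
\begin{equation}\label{arc}
\text{the letters $\sigma_j,\dots,\sigma_{q-1}$ and $\tau_{j+1},\dots,\tau_q$ are large.}
\end{equation}

\subsection{The lift}
Let $(\sigma,D)$ be a reduced layer with top $\tau$, and let $\sigma\to\sigma'$ be a move. Its \emph{lift} consists of a new layer and a cover starting at $\tau$.

\emph{Passing.} Suppose that the move is a cover $(ab)$ and that $a,b$ do not cross in the layer. The new layer is $(\sigma',D)$ and the new cover is $(ab)$.

\emph{Bumping.} Otherwise let $q$ be the column where $a$ and $b$ cross, with $q=\infty$ for a pause. Then $q$ ends an arc $[j,q]$ of the layer $M=(\sigma',D\setminus\{q\})$. The new layer is $M$ with a crossing added at $j$. The new cover is $(cd)$, where $c,d$ are the strands of the elbow $j$. Its label is $j$.

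\begin{lemma}\label{lift}
Fix $\tau$ and $\sigma'$. The lift is a well-defined bijection from the pairs
$$(\text{reduced layer with top $\tau$},\ \text{move from its bottom to $\sigma'$})$$
onto the pairs
$$(\text{cover $\tau\to\tau'$},\ \text{reduced layer with bottom $\sigma'$ and top $\tau'$}).$$
In the bumping case $M$ is reduced and has top $\tau$. The two strands of the new cover cross in the new layer exactly in this case.
\end{lemma}

\subsection{The switch}
A \emph{configuration} consists of two successive covers and a reduced layer whose top is the last word. It \emph{rises} if the second label is greater than the first, and \emph{falls} otherwise.

A \emph{pivot} consists of a cover $(ef)\colon\rho\to\tau$, with label $k$, and a reduced layer $M$ with top $\tau$ which has an arc $[j,q]$ with $j<k<q$. A pivot has two \emph{completions}.
\begin{itemize}
\item The \emph{falling completion} adds a crossing to $M$ at $j$ and has the covers $(ef),(cd)$, where $c,d$ are the strands of the elbow $j$.
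\item The \emph{rising completion} adds a crossing to $M$ at $k$ and has the covers $(eg),(ef)$, where $g$ is the bottom letter of column $k$.
\end{itemize}

\begin{lemma}\label{switch}
\emph{(a)} In a pivot, $q<\infty$, column $k$ is an elbow with carrier $f$, and $g>f$.

\emph{(b)} Both completions are configurations which start at $\rho$ and have first label $k$. They fall and rise as their names say. No configuration is a completion of two different pivots.

\emph{(c)} A configuration is a rising completion if and only if its covers have the form $(eg),(ef)$ and $f\boxplus g$ in its layer.
\end{lemma}

The \emph{switch} exchanges the two completions of each pivot and fixes all other configurations. It is an involution. It preserves the first word, the first label, the bottom word and the number of crossings.

\subsection{The algorithm}
In one row, we are given a reduced layer and a \emph{bottom sequence} of moves starting at its bottom. We build a \emph{top chain} starting at its top. Step $i$ lifts the $i$-th move and appends the new cover to the top chain. If $i>1$, it then applies the switch to the last two top covers and the current layer.

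To insert $Y$ into $R$, let $T(r+1)$ be the empty chain and let $U$ agree with $R$ below row $r$. For $\ell=r,\dots,1$, form a bottom sequence from $word(Y)$ as follows. Delete the letters less than $\ell$, replace each $\ell$ by a pause, and replace the other letters, in order, by the covers of $T(\ell+1)$. Run the steps above on this sequence and the layer of $R$ in row $\ell$. The final layer gives row $\ell$ of $U$, and the top chain is $T(\ell)$. Set $R\leftarrow Y=U$ and $T(R,Y)=T(1)$.

\section{Proof of Theorems \ref{main} and \ref{bij}}\label{sec:proof}

We first prove the two lemmas. We then show that in one row the bottom labels are semistandard if and only if the top labels are, and finish by induction on the rows.

\subsection{Proof of Lemma \ref{lift}}
In the passing case $a$ is to the left of $b$ in $\tau$, and $(\sigma',D)$ has top $\tau t_{ab}$. By \eqref{length} and \eqref{ineq},
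$$l(\tau)+1\le l(\tau t_{ab})\le l(\sigma')+|D|=l(\tau)+1.$$
So $(ab)$ is a cover of $\tau$ and the new layer is reduced. Conversely, let $(ab)$ be a cover $\tau\to\tau'$, and suppose that $a,b$ do not cross in a reduced layer $(\sigma',D)$ with top $\tau'$. Then $b$ is to the left of $a$ in $\sigma'$, the layer $(\sigma't_{ab},D)$ has top $\tau$, and
$$l(\sigma')-1\ge l(\sigma't_{ab})\ge l(\tau)-|D|=l(\sigma')-1.$$
So this layer is reduced and $\sigma't_{ab}\to\sigma'$ is a cover. Thus passing matches the inputs and the outputs in which the two strands do not cross.

Now let $M=(\sigma',D_0)$ range over the reduced layers with top $\tau$. It suffices to show that the remaining inputs correspond to their closing elbows, and the remaining outputs to their opening elbows, because the arcs match these two sets.

Pauses correspond to $q=\infty$. If the strands of the move $(ab)$ cross at $q$, then $(\sigma',D\setminus\{q\})$ has top $\tau$. It is reduced because $l(\sigma')+|D|-1=l(\tau)$. Its elbow $q$ has carrier $b$ and bottom letter $a$, so it is closing. Conversely, take such an elbow in $M$. Then $b$ is to the left of $a$ in $\sigma'$, the layer $(\sigma't_{ab},D_0\cup\{q\})$ has top $\tau$, and
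$$l(\sigma')-1\ge l(\sigma't_{ab})\ge l(\tau)-|D_0|-1=l(\sigma')-1.$$
So we recover an input.

If the strands of an output cover $(cd)$ cross at $j$, then removing this crossing leaves a reduced layer with top $\tau$, in which $j$ is opening. Conversely, let $j$ be an opening elbow of $M$ with strands $c<d$. Then $c$ is to the left of $d$ in $\tau$, and adding a crossing at $j$ gives the top $\tau t_{cd}$. Since
$$l(\tau)+1\le l(\tau t_{cd})\le l(\sigma')+|D_0|+1=l(\tau)+1,$$
we recover an output. \qed

\subsection{Proof of Lemma \ref{switch}}
(a) In $\tau$ the small letter $e$ is to the right of $f=\tau_k$. By \eqref{arc} it is to the right of position $q$, so $q<\infty$. The letters $\tau_{k+1},\dots,\tau_q$ are large and stand between $f$ and $e$. As $(ef)$ is a cover, \eqref{length} shows that they all exceed $f$. One of them is the strand which leaves column $k$ to the right. If column $k$ were a crossing, this strand would be smaller than $f$. So column $k$ is an elbow with carrier $f$, the strand in question is $g$, and $g>f$.

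(b) The falling completion is a configuration by the last paragraph of the previous proof, and its labels are $k>j$. For the rising completion we display only the letters $e,f,g$, the first of which has position $k$:
\begin{equation}\label{three}
\tau=f\,g\,e,\qquad \rho=e\,g\,f\ \xrightarrow{\,(eg)\,}\ g\,e\,f\ \xrightarrow{\,(ef)\,}\ g\,f\,e=\tau t_{fg}.
\end{equation}
The last word is the top of $M$ with a crossing added at $k$, so its length is at most $l(\rho)+2$. Both arrows increase the length. Hence both are covers and the layer is reduced. The first label is $k$ and the second is greater.

A completion determines its pivot, since the added crossing is in the column given by the second label if it falls, and by the first label if it rises.

(c) A rising completion has the stated form by (a). Conversely, the three words of a chain $(eg),(ef)$ are arranged as in \eqref{three}. If $f\boxplus g$, this crossing is in the column $k$ given by the first label. Removing it gives a layer $M$ with top $f\,g\,e=\rho t_{ef}$. This word has length greater than $l(\rho)$, and at most $l(\rho)+1$ by \eqref{ineq}. So $(ef)$ is a cover of $\rho$ with label $k$, and $M$ is reduced. Both strands of the elbow $k$ are large, so $k$ lies strictly inside an arc. We have found the pivot. \qed

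\smallskip
The strands of the second cover cross in a falling completion. In a rising completion they do not, because $f$ is a carrier. By Lemma~\ref{lift},
\begin{equation}\label{which}
\begin{gathered}
\text{a completion produced by passing is rising,}\\
\text{and a completion produced by bumping is falling.}
\end{gathered}
\end{equation}

\subsection{Descents}
A \emph{run} of a word is a maximal block of consecutive positions holding large letters. The position $\infty$ belongs to the last run.

\begin{lemma}\label{step}
Consider a step which processes a move $\sigma\to\sigma'$ with label $p$.

\emph{(a)} After the step, the large letter of the last top cover lies in the same run of $\sigma'$ as the position $p$.

\emph{(b)} Suppose that $(ef)$ was the last top cover before the step. Then the configuration after the step rises if and only if $f$ is to the left of position $p$ in $\sigma$.
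\end{lemma}

\begin{proof}
When a cover $(ab)$ is bumped, the strand $a$ enters at the elbow $p$ and is the carrier up to column $q$. So in the bumping case
\begin{equation}\label{p}
\text{either $p=q=\infty$, or $p$ is the last elbow of $M$ before $q$ and $j\le p<q$.}
\end{equation}

(a) After passing, the letter in question is $\sigma'_p$. After bumping it is $\sigma'_j$, and the claim follows from \eqref{arc} and \eqref{p}. In the two completions of a pivot, the last large letters are $\sigma'_j$ and the carrier of column $k$. Both are among $\sigma'_j,\dots,\sigma'_{q-1}$, so by \eqref{arc} the switch does not change the run.

(b) Say that the input \emph{rises} if $f$ is to the left of position $p$ in $\sigma$, and \emph{falls} otherwise. The switch reverses the direction of a completion and fixes everything else. So we must show that the lifted configuration $\rho\to\tau\to\tau'$ is a completion exactly when its direction differs from that of the input. Let $k$ be the position of $f$ in $\tau$.

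Suppose that the move $(ab)$ passes. The two directions are given by the order of $a$ and $f$ in $\tau$ and in $\sigma$. They differ exactly when $a\boxplus f$ in the old layer, that is, when $b\boxplus f$ in the new one. By \eqref{which} and Lemma~\ref{switch}(c), it remains to show that $b\boxplus f$ forces $e=a$.

If not, then $a,b,e,f$ are distinct. In $\tau'$ the letters from $f$ to $b$ are large, since they are $b$ and strands crossed by $b$. The letter $e$ is to the right of $f$, so $b$ stands between $f$ and $e$. Also $e<b<f$. By \eqref{length}, $l(\tau't_{ef})\le l(\tau')-3<l(\rho)$. But $\tau't_{ef}=\rho t_{ab}$, which is longer than $\rho$ because $a$ is to the left of $b$ in $\rho$. This is a contradiction.

Suppose now that the move is bumped along the arc $[j,q]$. Note that $k\ne j$, since $\tau_j$ is small. The lifted configuration rises exactly when $k<j$. The input rises exactly when $k\le p$, because a strand enters to the left of an elbow if and only if it leaves at or before that elbow. So the directions differ exactly when $j<k\le p$. By \eqref{p} and Lemma~\ref{switch}(a), this is equivalent to $j<k<q$. By \eqref{which}, that is the condition for the lifted configuration to be a completion.
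\end{proof}

\begin{proposition}\label{descents}
In any row, let $p_1,\dots,p_m$ be the labels of the bottom sequence and $k_1,\dots,k_m$ those of the final top chain. Then $p_i\le p_{i+1}$ if and only if $k_i<k_{i+1}$.
\end{proposition}

\begin{proof}
The switch preserves the first label, so $k_i$ and $k_{i+1}$ have their final values after step $i+1$. Let $f$ be the large letter of the last top cover after step $i$. By Lemma~\ref{step}(b), $k_i<k_{i+1}$ if and only if $f$ is to the left of position $p_{i+1}$ in the bottom word at that moment. If $p_{i+1}=\infty$, this holds, and so does $p_i\le p_{i+1}$. Otherwise position $p_{i+1}$ holds a small letter. It then lies outside the run which, by Lemma~\ref{step}(a), contains both $f$ and $p_i$.
\end{proof}

\subsection{Columns}\label{sec:columns}

\begin{proposition}\label{columns}
Suppose that $\lambda$ is a hook or that the top of the initial layer is sorted. Then the bottom labels form a semistandard filling of $\lambda$ if and only if the top labels do.
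\end{proposition}

\begin{proof}
In a hook, adjacent boxes are consecutive in the reading order, so Proposition~\ref{descents} applies directly. Assume from now on that the top is sorted.

By \eqref{length}, a cover $(ab)$ of a sorted word carries $b$ to the left over small letters only. We say that $b$ \emph{jumps}. The other large letters keep their positions, and the word stays sorted. In a reduced layer with sorted top, no two large strands cross and the bottom is sorted. So all our words are sorted. A rising completion has two large strands that cross, so no pivot starts at a sorted word, and the switch never acts.

For a bottom move let $b$ be its large letter, with $b=\infty$ for a pause, and let $d$ be the large letter of its lift. Then $d\le b$, and
\begin{equation}\label{block}
\begin{gathered}
\text{the letters $d,d+1,\dots,b$ occupy consecutive positions,}\\
\text{at the bottom just after the step and at the top just before it.}
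\end{gathered}
\end{equation}
Indeed, $d=b$ for passing. For bumping, $M$ has no crossing inside the arc, so these letters are $\sigma'_j\dots\sigma'_{q-1}=\tau_{j+1}\dots\tau_q$.

Labels can be compared by means of large letters. Suppose that $b$ jumps to position $p$ and is still there when a later move with large letter $b'$ and label $p'$ is made. Since the word stays sorted,
\begin{equation}\label{compare}
p'<p\quad\text{if and only if}\quad b'\le b.
\end{equation}

By Proposition~\ref{descents} we may assume that the rows of both fillings weakly increase. By \eqref{compare}, along each row of $\lambda$ the letters $d$ strictly increase, and the letters $b$ strictly increase until they reach $\infty$, where they stay.

Fix two adjacent rows of $\lambda$, the lower one of length $n$. For the $i$-th box of the lower row, write $p_i,b_i$ for the bottom label and large letter, and $k_i,d_i$ for the top ones. Use primes for the upper row, which is processed next. We claim that the following conditions, each imposed for all $i\le n$, are equivalent:
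\begin{gather*}
\text{(i) } p'_i<p_i,\qquad
\text{(ii) } b'_i\le b_i\text{ and }b'_i<\infty,\qquad
\text{(iii) } b'_i\le d_i,\\
\text{(iv) } d'_i\le d_i,\qquad
\text{(v) } k'_i<k_i.
\end{gather*}
The equivalence of (i) and (v) proves the proposition.

Suppose that (ii) holds in the columns before $i$. If $b_i$ is finite, it does not jump between its own box and the box above. So (i) and (ii) agree in column $i$ by \eqref{compare}. They also agree if $b_i=\infty$. By induction (i) and (ii) are equivalent, and in the same way so are (iv) and (v). Condition (iii) implies (ii) and (iv), because $d\le b$.

For the two remaining implications, let $\sigma^*$ and $\tau^*$ be the bottom and top words at the moment between the two rows. By \eqref{block}, the letters $d_i,\dots,b_i$ are consecutive in $\sigma^*$, since only letters greater than $b_i$ jump at the bottom later in the lower row. Likewise $d'_i,\dots,b'_i$ are consecutive in $\tau^*$, since only letters less than $d'_i$ jump at the top earlier in the upper row.

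Assume (ii), and let $i$ be least with $d_i<b'_i$. Then $b'_i-1$ and $b'_i$ are adjacent large letters of $\sigma^*$, so $b'_i$ cannot jump until $b'_i-1$ has jumped. Hence $i>1$ and $b'_{i-1}=b'_i-1\ge d_i>d_{i-1}$. This contradicts the choice of $i$, so (iii) holds.

Assume (iv), and let $i\le n$ be greatest with $d_i<b'_i$. Then $d_i$ and $d_i+1$ are adjacent in $\tau^*$. They were not adjacent just after $d_i$ jumped, so $d_i+1$ jumped later in the lower row. Hence $i<n$ and $d_{i+1}=d_i+1\le b'_i$, which gives $d_{i+1}<b'_{i+1}$. This contradicts the choice of $i$, so (iii) holds.
\end{proof}

\subsection{End of the proof}
Each step in a row is a bijection followed by an involution. So the steps in one row form a bijection from the pairs
$$(\text{reduced layer with top $\tau$},\ \text{$m$ moves from its bottom to $\sigma'$})$$
onto the pairs
$$(\text{chain of $m$ covers from $\tau$ to some $\tau'$},\ \text{reduced layer with bottom $\sigma'$ and top $\tau'$}).$$
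The number of crossings grows by the number of pauses, which gives $x^U=x^Rx^Y$.

We prove the following claim by descending induction on $\ell\le r+1$. \emph{Let $\tau$ be an $\ell$-word and $\lambda$ a partition, with $\tau$ sorted or $\lambda$ a hook. Then the algorithm in rows $r,\dots,\ell$ is a bijection from the pairs $(R,Y)$, where $R\in\RC(\tau)$ and $Y$ is a reverse tableau of shape $\lambda$ with entries in $[\ell,r]$, onto the pairs $(U,T)$, where $T$ is a strict chain of shape $\lambda$ from $\tau$ to some $\tau'$ and $U\in\RC(\tau')$.}

For $\ell=r+1$ there are no entries and no covers. Both sets are empty unless $\lambda$ is empty, and then the map is the identity.

Let $\ell\le r$. Splitting off row $\ell$ of $R$ and the entries $\ell$ of $Y$ identifies $(R,Y)$ with the following data: a reduced layer $(\sigma,D)$ with top $\tau$, a horizontal strip $\lambda/\mu$, an element of $\RC(\sigma)$, and a reverse tableau of shape $\mu$ with entries in $[\ell+1,r]$. Here $\sigma$ is sorted or $\mu$ is a hook. By induction, the last two items correspond to a strict chain of shape $\mu$ from $\sigma$ to some $\sigma'$ and an element $U'\in\RC(\sigma')$.

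Fill $\lambda/\mu$ with pauses. Then the strip and the chain together are the same as a sequence of moves from $\sigma$ to $\sigma'$ whose labels form a semistandard filling of $\lambda$. By the bijection for one row and Proposition~\ref{columns}, the layer and this sequence correspond to a strict chain $T$ of shape $\lambda$ from $\tau$ to some $\tau'$ and a reduced layer with bottom $\sigma'$ and top $\tau'$. This layer and $U'$ are the same as an element $U\in\RC(\tau')$.

The claim follows, and the case $\ell=1$ gives Theorems~\ref{main} and~\ref{bij}. \qed

\subsection{Agreement with Kogan's description}
In \cite[Section 3]{K2}, the steps for row $\ell$ also change the graph below row $\ell$. They do so only to retrace the chain $T(\ell+1)$, and they end by restoring the graph built in the earlier rows. It is therefore enough to keep the bottom word, as we did.

An \emph{insertion} step of \cite{K2} puts a crossing at the rightmost opening elbow. This is the lift of a pause. No switch follows, by \eqref{which} and Lemma~\ref{switch}(a). A \emph{rectification} step applies a cover $(ab)$ at the bottom, and has two cases.

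First suppose that $a$ and $b$ cross in the row. Kogan removes this crossing and looks for the nearest elbow on its left which either is opening, or has a large bottom letter $g$ and carrier $f$, where $(ef)$ is the previous top cover. He puts a crossing there. By Lemma~\ref{switch}(a), the second alternative occurs exactly at a pivot, and he then records $(eg),(ef)$, which is the rising completion. The first alternative is bumping with no switch.

Now suppose that $a$ and $b$ do not cross. Kogan lets the cover pass unless the labels then fail to be strict. Under \eqref{hyp} they fail exactly when our switch acts. Indeed, if it does not act, the labels are our final ones, which are strict. If it acts, the shape is a hook and the lift has put an ascent in its first column. In that case he removes the crossing $b\boxplus f$, where $(af)$ is the previous top cover, replaces $(af)$ by $(ab)$, and puts a crossing at the nearest opening elbow on the left. This is the falling completion. So the two algorithms coincide.

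\section{Inverse Insertion Algorithm}\label{sec:inv}

The inverse in Theorem~\ref{bij} is obtained by undoing the steps. Put $T(1)=T$. For $\ell=1,\dots,r$, start with the layer of $U$ in row $\ell$ and the top chain $T(\ell)$, and repeat the following until the top chain is empty.

Apply the switch if at least two covers remain, and then remove the last cover $(cd)$. If $c$ and $d$ do not cross in the layer, exchange them at the bottom and record $(cd)$. If they cross in column $j$, remove the crossing and find the arc $[j,q]$. If $q=\infty$, record a pause. Otherwise exchange the strands $a<b$ of the elbow $q$ at the bottom, add a crossing at $q$, and record $(ab)$.

The final layer gives row $\ell$ of $R$. The recorded moves, read backwards, form the bottom sequence. Its pauses mark the boxes of $Y$ which contain $\ell$, and its covers form $T(\ell+1)$. Below row $r$, the graphs $R$ and $U$ agree.

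\section{Examples}\label{sec:ex}

Both examples have $r=3$ and are taken from \cite[Section 6]{K2}. We display the steps in row $1$.

\subsection{A semi-shuffle}
Let $R=\{(1,2),(1,3),(2,2)\}$, $\lambda=(2,2)$ and $word(Y)=2132$. Rows $3$ and $2$ give $T(2)=(35)(24)(36)$.
$$
\begin{array}{l|c|l|c|c|c}
\text{move}&\text{bottom}&D&\text{top}&\text{new cover}&\text{label}\\ \hline
\text{start}&24356&\{2,3\}&143256&&\\
(35)\text{, passes}&24536&\{2,3\}&145236&(35)&3\\
\text{pause, arc }[5,\infty]&24536&\{2,3,5\}&145263&(36)&5\\
(24)\text{, arc }[1,2]&42536&\{1,3,5\}&415263&(14)&1\\
(36)\text{, arc }[4,5]&42563&\{1,3,4\}&415623&(26)&4
\end{array}
$$
The labels form the tableau with top row $1,4$ and bottom row $3,5$. Condition (iii) of Section~\ref{sec:columns} reads $4\le5$ and $6\le6$.

\subsection{A hook}
Let $R=\{(1,3),(3,2),(3,3)\}$, $\lambda=(2,1)$ and $word(Y)=131$. Rows $3$ and $2$ give $T(2)=(34)$.
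$$
\begin{array}{l|c|l|c|l|l}
\text{move}&\text{bottom}&D&\text{top}&\text{top chain}&\text{labels}\\ \hline
\text{start}&235647&\{3\}&1253647&&\\
\text{pause, arc }[4,\infty]&235647&\{3,4\}&1256347&(36)&4\\
(34)\text{, passes}&245637&\{3,4\}&1256437&(36)(34)&4,5\\
\quad\text{switch}&245637&\{2,3\}&1452637&(34)(24)&4,2\\
\text{pause, arc }[6,\infty]&245637&\{2,3,6\}&1452673&(34)(24)(37)&4,2,6
\end{array}
$$
The bottom labels are $\infty,2,\infty$. The second lift produces an ascent, and $4\boxplus6$. This is the rising completion of the pivot with cover $(34)$, label $4$, layer $(245637,\{3\})$ and arc $[2,5]$. The switch restores the descent.

\end{document}
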